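# Dynamical symmetry breaking and the rigidity of the Kerr–Newman blades

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-null electromagnetic field defines two orthogonal planes at each event, blades one and two. It has been argued, at first order, that an external agent tilts these planes and thereby breaks their local symmetries. We give the tilt an invariant meaning by measuring it against the principal planes of the Weyl tensor, and we show that it cannot be avoided for any Kerr–Newman geometry with nonzero charge. In perturbation theory, the principal null congruences cease to be geodesic and shear-free at exactly the order at which the blades tilt. For the full Einstein–Maxwell equations, a smooth solution with untilted blades that agrees with Kerr–Newman to a fixed finite order on one sphere is Kerr–Newman near that sphere. When the background rotates, the sphere can be replaced by an arbitrarily small piece of a wavefront. No symmetry, analyticity, mode expansion or boundary condition is assumed.

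## I. Introduction

The stress-energy tensor of a non-null electromagnetic field has a timelike and a spacelike eigenplane [1]. Garat [2] attached a group of tetrad transformations to each of these blades. The group LB1 contains the boosts and the full inversion of blade one, and LB2 consists of the rotations of blade two. In Ref. [3] he took the Reissner–Nordström geometry as an example and stated that the blades and their groups evolve when an external agent perturbs the fields. Analogous statements followed for Yang–Mills fields and imperfect fluids [4]. The argument of Ref. [3] constructs the perturbed blades, but it does not show that they must differ from the original ones. Moreover, comparing planes at the same point depends on how the two spacetimes are identified.

We compare the blades with the curvature of the same spacetime instead. In Kerr–Newman they are principal planes of the Weyl tensor. In a tetrad adapted to the electromagnetic field, the failure of this property is measured by the Weyl scalars $\Psi_1$ and $\Psi_3$, which we call the tilt. Our question is whether a disturbance can be present while the tilt vanishes.

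The rigidity results known to us assume more than zero tilt. The doubly aligned type D solutions, classified by Debever, Kamran and McLenaghan [5], also have $\Psi_0=\Psi_4=0$. Wong's characterization of Kerr–Newman [6] assumes a Killing vector and a Weyl tensor built algebraically from the electromagnetic field. In linear theory the model is Wald's theorem on perturbations of Kerr with vanishing extreme Weyl scalars [7].

For Kerr–Newman, Chandrasekhar [8] derived two first order systems with four unknowns each. The linearized tilt is the spin-one gauge invariant of Refs. [9, 10]. Hintz [11] recently separated these systems and proved mode stability on the real axis. Guo, Wang and Liu [12] and Dias and Santos [13] showed that a mode of nonzero frequency is pure gauge when all eight unknowns vanish. Both papers also credit Xu, Sang and Dai with related results.

We prove that one unknown in each system, the tilt, controls the other three, sphere by sphere and for arbitrary time dependence. In the linear results just quoted, two vanishing conditions therefore suffice in place of eight. The estimate extends to every perturbative order, and it yields a rigidity theorem for disturbances of finite amplitude. The starting equations are Chandrasekhar's. To our knowledge the elimination, the estimate and the two theorems are new.

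Section II defines the tilt, section III proves the linear estimate, and section IV derives the theorems. Three appendices contain the longer calculations. We use the Geroch–Held–Penrose (GHP) formalism with the conventions of Ref. [14], in particular the signature $+---$. The cosmological constant is zero and all fields are smooth.

## II. The Kerr–Newman geometry and the tilt of its blades

We first explain why a comparison with the unperturbed planes is not enough. A diffeomorphism can tilt those planes without changing the physics. Conversely, consider the Majumdar–Papapetrou solution
$$
g=V^{-2}dt^2-V^2d\mathbf x^2,\qquad F=d(V^{-1}dt),\qquad V=1+\frac{M}{|\mathbf x|}+\frac{\varepsilon}{|\mathbf x-\mathbf x_1|}.
$$
It describes an extremal Reissner–Nordström black hole perturbed by a second one. Blade one is spanned by $\partial_t$ and $\nabla V$. On a compact shell around the first hole, and for small $\varepsilon$, take as coordinates $t$, $V$ and two angles that are constant along $\nabla V$. The blades are then the same coordinate planes for every $\varepsilon$, although an external agent is acting.

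Call a null tetrad $(l,n,m,\bar m)$ *adapted* if $l$ and $n$ span blade one. Then $\phi_0=\phi_2=0$, and the only Ricci scalar is $\Phi_{11}=2|\phi_1|^2\neq0$. A boost by a factor $b$ combined with a rotation by $\varphi$ multiplies $\Psi_j$ by $(be^{i\varphi})^{2-j}$. The full inversion of blade one multiplies it by $(-1)^j$. Hence the following are equivalent:

- the tilt $(\Psi_1,\Psi_3)$ vanishes;
- the self-dual electromagnetic field is an eigenbivector of the Weyl tensor;
- the full inversion of blade one preserves the Riemann tensor.

Near a type D tensor, $-\Psi_1/3\Psi_2$ and $-\Psi_3/3\Psi_2$ are, to leading order, the parameters of the null rotations that carry the blades to the Weyl principal planes.

Zero tilt places no algebraic restriction on
$$
u=(\kappa,\sigma,\Psi_0),\qquad u'=(\kappa',\sigma',\Psi_4).
$$
If these vanish too, then $l$ and $n$ are geodesic and shear-free, and all the boosts and rotations of the blades preserve the curvature.

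Put $P_\pm=3\Psi_2\pm2\Phi_{11}$. In an adapted tetrad, every non-null Einstein–Maxwell solution satisfies exactly
$$
\begin{aligned}
(\text{þ}'-\rho')\Psi_0-P_+\sigma&=(\eth-4\tau)\Psi_1,\\
(\eth'-\tau')\Psi_0-P_-\kappa&=(\text{þ}-4\rho)\Psi_1,\\
(\text{þ}'+2\rho'-\bar\rho')\kappa-(\eth'+2\tau'-\bar\tau)\sigma&=-2\Psi_1,\\
(\text{þ}-\rho-\bar\rho)\sigma-(\eth-\tau-\bar\tau')\kappa-\Psi_0&=0.
\end{aligned}\tag{1}
$$
The first two are Bianchi identities and the last is a Ricci identity. For the third, apply $[\text{þ},\eth]$ to $\phi_1$, use the Maxwell equations $\text{þ}\phi_1=2\rho\phi_1$ and $\eth\phi_1=2\tau\phi_1$, and substitute the Ricci identities for $\text{þ}\tau-\text{þ}'\kappa$ and $\eth\rho-\eth'\sigma$. We denote the four left-hand sides by $Lu$. The primed equations govern $u'$ and $\Psi_3$.

For Kerr–Newman with mass $M$, rotation $a$ and charge $Q\ne0$, set
$$
\begin{gathered}
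\zeta=r-ia\cos\theta,\qquad \Sigma=\zeta\bar\zeta,\qquad \varsigma=ia\sin\theta,\\
\Delta=r^2-2Mr+a^2+Q^2,\qquad T_r=(r^2+a^2)\partial_t+a\partial_\phi .
\end{gathered}
$$
We work where $r>0$ and $\Delta>0$. A *sphere* is a surface of constant $t$ and $r$. A *shell* is the union of the spheres over a rectangle in the $(t,r)$ plane.

The Kinnersley tetrad
$$
l=\partial_r+\frac{T_r}\Delta,\qquad n=-\frac{\Delta}{2\Sigma}\Big(\partial_r-\frac{T_r}{\Delta}\Big),\qquad m=\frac{1}{\sqrt2\,\bar\zeta}\Big(\partial_\theta+\varsigma\partial_t+\frac{i}{\sin\theta}\partial_\phi\Big)
$$
is adapted. In it $u$, $u'$ and the tilt vanish, and [8]
$$
\begin{gathered}
\rho=-\frac1\zeta,\quad \rho'=\frac{\Delta}{2\zeta\Sigma},\quad \tau=-\frac{\varsigma}{\sqrt2\,\Sigma},\quad \tau'=-\frac{\varsigma}{\sqrt2\,\zeta^2},\\
\epsilon=0,\quad \beta=\frac{\cot\theta}{2\sqrt2\,\bar\zeta},\quad \alpha=-\tau'-\bar\beta,\quad \gamma=-\rho'+\frac{\Delta_{,r}}{4\Sigma},\\
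\mu_\pm:=\zeta^3P_\pm=-3M+Q^2\Big(\frac3{\bar\zeta}\pm\frac{\zeta}{\bar\zeta^2}\Big).
\end{gathered}\tag{2}
$$
We write $L_0$ for $L$ on this background. Smoothness on the axis is understood in the sense of spin-weighted functions. The isometry $(t,\phi)\mapsto(-t,-\phi)$ exchanges primed and unprimed quantities, so every result about $L_0$ has a primed counterpart.

## III. First order perturbations without tilt

A first order perturbation with $\Psi_1=0$ obeys $L_0u=0$. On functions of spin weight $j$ define
$$
\eth_0=\partial_\theta+\frac{i}{\sin\theta}\partial_\phi-j\cot\theta,\qquad \bar\eth_0=\partial_\theta-\frac{i}{\sin\theta}\partial_\phi+j\cot\theta,
$$
$$
\mathsf X=\partial_r-\frac{T_r}{\Delta},\qquad \mathsf L=\bar\eth_0-\varsigma\partial_t,\qquad \mathsf L^\dagger=\eth_0+\varsigma\partial_t .
$$
The operator $\mathsf X$ commutes with $\mathsf L$ and $\mathsf L^\dagger$. Introduce
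$$
\hat f=\frac{\Delta^2\Psi_0}{\zeta^3},\quad \hat s=-\frac{2\Delta\sigma}{\zeta^3},\quad \hat k=\frac{\sqrt2\,\Delta^2\kappa}{\zeta^3\bar\zeta},\quad w=\frac{\zeta^2}{\bar\zeta},\quad A=\frac2\zeta-\frac1{\bar\zeta},\quad B=\frac2\zeta+\frac1{\bar\zeta}.
$$
The spin weights of $\hat f,\hat s,\hat k$ are $2,2,1$. We have $w_{,r}=Aw$ and $w_{,\theta}=\varsigma Bw$. Substituting (2), the system $L_0u=0$ becomes
$$
\mathsf X\hat f=\mu_+\frac{\hat s}w,\qquad \mathsf L\hat f=\mu_-\frac{\hat k}w,\qquad \mathsf X\frac{\hat k}w=\mathsf L\frac{\hat s}w,\tag{3}
$$
$$
\Big(\Delta\mathsf X+2T_r+\frac{6\Delta}\zeta-\Delta_{,r}\Big)\frac{\hat s}w+\Big(\mathsf L^\dagger+\frac{6\varsigma}\zeta\Big)\frac{\hat k}w=-\frac{2\hat f}w.\tag{4}
$$

The first two equations of (3) give $\mathsf L(\mu_+\hat s/w)=\mathsf X(\mu_-\hat k/w)$. With $\mu=\mu_+-\mu_-=2Q^2\zeta/\bar\zeta^2$ one has $\mu_{-,r}=-A\mu$ and $\mu_{+,\theta}=\varsigma B\mu$. Because $Q\neq0$ we may divide by $\mu$, and both sides of the third equation of (3) equal $-(A\hat k+\varsigma B\hat s)/w$. That is,
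$$
\mathsf X\hat k=-\varsigma B\hat s,\qquad \mathsf L\hat s=-A\hat k.\tag{5}
$$

Define a function $h$ of spin weight zero by
$$
\zeta^2\bar\zeta\,h=\mathsf L(\zeta^2\bar\zeta\,\hat k).\tag{6}
$$
We claim that
$$
\mathsf L^\dagger(\zeta^2h)=2\zeta^2\bar\zeta\,\partial_t\hat k,\tag{7}
$$
and that
$$
\partial_t\hat k=0\quad(a=0),\qquad\qquad \partial_t^3\hat k=\partial_t^3\hat s=0\quad(a\ne0).\tag{8}
$$

For $a=0$, equations (5) read $\mathsf X\hat k=0$ and $\bar\eth_0\hat s=-\hat k/r$. Applying $\bar\eth_0$ to $r$ times (4) gives
$$
\bar\eth_0\eth_0\hat k-2r\partial_t\hat k-\Big(\frac{4\Delta}{r^2}-\frac{\Delta_{,r}}r\Big)\hat k=-\frac{2\mu_-}r\hat k .
$$
The bracket equals $2+2\mu_-/r$, and $\bar\eth_0\eth_0-\eth_0\bar\eth_0=2$ on spin weight one. Hence $\eth_0\bar\eth_0\hat k=2r\partial_t\hat k$, which is (7). Applying $\mathsf X$ to this equation gives $\partial_t\hat k=0$. The case $a\neq0$ is proved in Appendix I.

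We now turn these identities into an estimate. Let $u$ be an arbitrary smooth triple near a sphere $S$. Let $|v|_{j}$ be the supremum on $S$ of all spacetime derivatives of $v$ up to order $j$. Call a smooth quantity $v$, linear in $u$, *controlled* if for every $j$ there are $j'$ and $C$, independent of $u$, such that $|v|_j\le C|L_0u|_{j'}$. Three rules apply.

1. Sums, derivatives and smooth multiples of controlled quantities are controlled.

2. If $v$ is smooth and $v\sin^{2i}\theta$ is controlled, then $v$ is controlled. Indeed, Taylor's formula at the poles gives $|v|_0\le C|v\sin^{2i}\theta|_{2i}$. The same argument applies to each derivative of $v$, with a larger $i$.

3. If $v$ has positive spin weight and $\bar\eth_0v$ is controlled, then $v$ is controlled. If $v$ has spin weight zero and $\eth_0v$ is controlled, then $v$ minus its spherical mean is controlled. These operators are elliptic on the sphere and commute with $\partial_t$ and $\partial_r$. Their kernels are zero and the constants, respectively [15]. The rule follows from the elliptic estimate and Sobolev's inequality.

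We obtained (5), (7) and (8) only by differentiating the four equations and forming linear combinations. The coefficients become smooth after multiplication by a power of $\sin^2\theta$. By rules 1 and 2, for arbitrary $u$ these equations therefore hold up to controlled terms.

Suppose that $\partial_t\hat k$ is controlled and, if $a\ne0$, that $\partial_t\hat s$ is controlled too. Then $\partial_th$ is controlled, and by (7) so is $\eth_0(\zeta^2h)$. Thus $\zeta^2h=c(t,r)$ up to a controlled term. Equation (6) becomes
$$
\bar\eth_0(\zeta^2\bar\zeta\,\hat k)=c\,\bar\zeta+\text{controlled}.
$$
The left side has zero spherical mean, while the mean of $\bar\zeta$ is $r>0$. So $c$ is controlled, and by rule 3 so is $\hat k$. The second equation of (5) and rule 3 then control $\hat s$, and (4) controls $\hat f$.

For $a=0$, equation (8) supplies the supposition. For $a\ne0$, the coefficients are independent of $t$, so (8) lets us apply the argument successively to $\partial_t^2u$, $\partial_tu$ and $u$. We have proved the following.

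**Proposition 1.** *Let $Q\neq0$.*

*(a) For each $j$ there is a $j'$, independent of $M,a,Q$, such that every smooth triple $u$ satisfies*
$$
|u|_j\le C\,|L_0u|_{j'}\tag{9}
$$
*on every sphere. The constant is uniform on compact shells.*

*(b) If $a\neq0$, then off the axis $\partial_t^3u=\mathcal D L_0u$ for a linear differential operator $\mathcal D$ with smooth coefficients, whose order is independent of $M,a,Q$.*

Part (a) requires the whole sphere. Appendix I gives a nonzero solution of $L_0u=0$ that is singular only on the axis.

## IV. Dynamical symmetry breaking to all orders and at finite amplitude

Let $(g_\varepsilon,F_\varepsilon)$ be a smooth family of solutions on a compact shell, equal to Kerr–Newman at $\varepsilon=0$. The agent lies outside the shell, and nothing is prescribed on the boundary. For small $\varepsilon$ the field is non-null. Projecting the Kinnersley tetrad onto the new eigendirections and normalizing gives adapted tetrads that are smooth in $\varepsilon$.

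Assume $\Psi_1=O(\varepsilon^\nu)$ and $u=\varepsilon^ju_j+O(\varepsilon^{j+1})$ with $j<\nu$. The coefficient of $\varepsilon^j$ in (1) is $L_0u_j=0$, so $u_j=0$ by (9). Induction gives $u=O(\varepsilon^\nu)$. The converse follows from the third equation of (1).

**Theorem 1.** *For every smooth family of Einstein–Maxwell solutions on a compact shell through a Kerr–Newman solution with $Q\ne0$, and every integer $\nu\ge1$,*
$$
\Psi_1=O(\varepsilon^\nu)\quad\Longleftrightarrow\quad \kappa,\ \sigma,\ \Psi_0=O(\varepsilon^\nu).
$$
*The same equivalence holds for $\Psi_3$ and $\kappa',\sigma',\Psi_4$.*

In particular, if the full inversion of blade one preserves the curvature to some order, then all the boosts and rotations of the blades preserve it to that order. A family that is analytic in $\varepsilon$ and has no tilt satisfies $u=u'=0$ exactly.

We now drop the parameter $\varepsilon$. Let $(g,F)$ be an exact solution with $\Psi_1=\Psi_3=0$, defined on an open part of the Kerr–Newman manifold. Suppose that $(g,F)$ and its derivatives up to order $N$ equal those of Kerr–Newman on a set $\mathcal B$ of one of two kinds:

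- **(a)** $\mathcal B$ is a sphere. We let $\mathcal U_\delta$ be the shell $|t-t_0|\le\delta$, $|r-r_0|\le\delta$ around it.
- **(b)** $a\ne0$, and $\mathcal B$ is a compact ball in a hypersurface transverse to $\partial_t$ and disjoint from the axis. We let $\mathcal U_\delta$ be the union of its time translates by at most $\delta$.

Write $U=(u,u')$, and let $\|\cdot\|_j$ be the $C^j$ norm on $\mathcal U_\delta$. Constants may depend on the solution but not on $\delta$. The integer $N$ will be fixed below.

Appendix III constructs a diffeomorphism and an adapted tetrad in which
$$
\|\text{tetrad, connection, }\Psi_2,\ \phi_1\ \text{minus their Kerr–Newman values}\|_j\le C\|U\|_{j+j_0},\tag{10}
$$
for a universal integer $j_0$. In particular, this bounds the coefficients of $L-L_0$. Since the tilt vanishes, (1) gives $L_0u=(L_0-L)u$, and the right side is now quadratic in $U$.

In case (a), apply (9) on each sphere of $\mathcal U_\delta$. In case (b), integrate the identity of Proposition 1(b) three times from $\mathcal B$, where $U$ vanishes to order $N-2\geq2$. Adding the primed estimates, we obtain in both cases
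$$
\|U\|_0\le C\|U\|_J^2,\tag{11}
$$
with a universal integer $J\geq1$.

The loss of derivatives in (11) is harmless because the right side is quadratic. On a fixed compact domain with Lipschitz boundary one has the standard interpolation inequality $\|v\|_J^2\le C\|v\|_0\|v\|_{2J}$ (see, e.g., Ref. [16]). Rescaling the thin directions of $\mathcal U_\delta$ gives
$$
\|U\|_J^2\le C\delta^{-2J}\|U\|_0\|U\|_{2J}.
$$
Take $N=4J+2$. All derivatives of $U$ up to order $4J$ vanish on $\mathcal B$, so $\|U\|_{2J}\le C\delta^{2J+1}$. Then (11) becomes
$$
\|U\|_0\le C\delta\,\|U\|_0 .
$$
For small $\delta$ this forces $U=0$ on $\mathcal U_\delta$. By (10) the two solutions then coincide.

**Theorem 2.** *There is an integer $N$ with the following property. Let $(g,F)$ be a smooth Einstein–Maxwell solution with untilted blades. Suppose that it agrees to order $N$ with a Kerr–Newman solution with $Q\neq0$, in the region $r>0$, $\Delta>0$, on a set $\mathcal B$ of kind (a) or (b). Then, for some $\delta>0$, a diffeomorphism of $\mathcal U_\delta$ onto its image, equal to the identity on $\mathcal B$, pulls $(g,F)$ back to that Kerr–Newman solution.*

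## V. Conclusions

Theorem 2 covers the situation envisaged in Ref. [3], in which a source is undisturbed until an agent begins to act. By continuity, the fields agree with Kerr–Newman to all orders on the boundary of the undisturbed region. If the blades remain untilted near a sphere in the closure of that region, the solution is still Kerr–Newman on a neighborhood of that sphere.

For a rotating source the statement is local. Consider a smooth wavefront transverse to $\partial_t$, as every null front outside the ergoregion is. Near any point of the front off the axis, either the tilt is nonzero at points arbitrarily close by, or the disturbance is a change of coordinates. The amplitude and profile of the disturbance play no role, and its onset may be infinitely smooth.

We have not treated other backgrounds or spheres on a horizon. Nor have we proved finite-amplitude rigidity for solutions that are merely close to Kerr–Newman and agree with it nowhere. For those, Theorem 1 gives the result to all perturbative orders.

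## VI. Appendix I

We prove (7) and (8) for $a\neq0$. Put $y=-ia\cos\theta$, so that $\zeta=r+y$ and $\bar\zeta=r-y$. Define
$$
\tilde\Delta=y^2+a^2=-\varsigma^2,\qquad \omega=2\partial_t,\qquad t_1=2T_r,\qquad t_2=\tilde\Delta\,\omega+2a\partial_\phi,
$$
$$
\mathsf Y=\frac1\varsigma\partial_\theta-\frac{t_2}{2\tilde\Delta},\qquad f=\tilde\Delta\hat f,\qquad s=\tilde\Delta\hat s,\qquad k=-\varsigma\hat k .
$$
The functions $f,s,k$ are smooth and have spin weight zero, and $\tilde\Delta\mathsf Y$ is a smooth vector field.

Subscripts $x$ and $y$ will denote the action of $\mathsf X$ and $\mathsf Y$. These operators commute with each other and with $\omega$. On functions of $r$ and $y$ they act as the partial derivatives. We also have
$$
t_1-t_2=\zeta\bar\zeta\,\omega,\qquad [\mathsf X,t_2]=[\mathsf Y,t_1]=0,\qquad [\mathsf Y,t_2]=2y\,\omega .
$$

Equations (3) and (5) give
$$
f_y=\mu_-k/w,\qquad k_x=-Bs,\qquad s_y=-Ak.
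$$
Set $E=k-s$. Then $E_x=-(s_x+Bs)$ and $E_y=k_y+Ak=-h$. Since $A_x=B_y$ and $AB+A_x=2/\zeta^2$, it follows that
$$
E_{xy}=\frac{2E}{\zeta^2}.\tag{12}
$$

Multiply (4) by $\tilde\Delta w$. Using $\tilde\Delta\,\mathsf L^\dagger(\hat k/w)=-(\tilde\Delta\mathsf Y+t_2-2y)(k/w)$ and $A+B=4/\zeta$, we find
$$
-2f=-\Delta E_x-\tilde\Delta E_y+\Big(\frac{2\Delta}\zeta-\Delta_{,r}+t_1\Big)s-\Big(\frac{2\tilde\Delta}\zeta-2y+t_2\Big)k.\tag{13}
$$
Applying $\mathsf Y$, with (12) and $k_y=E_y-Ak$, gives
$$
-\frac{2\mu_-}{w}k=-\tilde\Delta E_{yy}-\Big(\frac{2\tilde\Delta}\zeta+t_2\Big)E_y-\bar\zeta\,\omega k+c_0k,
$$
where
$$
c_0=-\frac{2(\Delta-\tilde\Delta)}{\zeta^2}-A\Big[\frac{2(\Delta-\tilde\Delta)}\zeta-\Delta_{,r}+2y\Big]-\frac{4y}\zeta+2 .
$$
Now $\Delta-\tilde\Delta=\zeta\bar\zeta-M(\zeta+\bar\zeta)+Q^2$ and $\Delta_{,r}-2y=2\bar\zeta-2M$. Hence
$$
c_0=\frac{6M\bar\zeta}{\zeta^2}-\frac{6Q^2}{\zeta^2}+\frac{2Q^2}{\zeta\bar\zeta}=-\frac{2\mu_-}w .
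$$
The undifferentiated terms cancel, leaving
$$
\tilde\Delta\Big(E_{yy}+\frac2\zeta E_y\Big)+t_2E_y=-\bar\zeta\,\omega k.\tag{14}
$$
On spin weight zero $\tilde\Delta\mathsf Y+t_2=-\varsigma\mathsf L^\dagger$, so (14) is (7).

Next apply $\mathsf X$ to (14). By (12), the derivative of the bracket vanishes. What remains is $2t_2E/\zeta^2=-\omega k+\bar\zeta B\,\omega s$. With $\mathsf K_i=2t_i+\zeta^2\omega$, this takes the two equivalent forms
$$
\mathsf K_2E=2\zeta\bar\zeta\,\omega s,\qquad \mathsf K_1E=2\zeta\bar\zeta\,\omega k.\tag{15}
$$
Apply $\mathsf X$ to the first form and $\mathsf Y$ to the second, and then use (15) again to remove $\omega s$ and $\omega k$:
$$
\zeta\mathsf K_1E_x+(\mathsf K_2+2\zeta^2\omega)E=0,\tag{16}
$$
$$
\zeta\mathsf K_2E_y+(\mathsf K_1+2\zeta^2\omega)E=0.\tag{17}
$$
By (12), the $\mathsf Y$ derivative of (16) is
$$
(\mathsf K_1+2\zeta^2\omega)E_x+(\mathsf K_2+2\zeta^2\omega)E_y+\frac2\zeta\mathsf K_1E+(4y+6\zeta)\,\omega E=0 .
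$$
Multiply this by $\zeta$ and subtract (16) and (17). Since $\mathsf K_1-\mathsf K_2=2\zeta\bar\zeta\omega$, the result is
$$
2\zeta^2\,\omega\big[\zeta(E_x+E_y)+2E\big]=0.\tag{18}
$$

Let $\psi=\zeta\omega E$. Equation (18) says $\psi_x+\psi_y=0$. Together with (12) it also gives $\psi_{xy}=0$, and therefore $\psi_{xx}=0$. Applying $\omega$ to the sum of (16) and (17) now yields
$$
\omega(\bar\zeta\psi_x+2\psi)=0.
$$
The $\mathsf X$ derivative of this is $3\omega\psi_x=0$, so $\omega\psi=0$. Thus $\omega^2E=0$, and (15) gives $\omega^3s=\omega^3k=0$. This proves (8).

Finally, $k=s=1/(\zeta^2\bar\zeta)$ with $f=-\Psi_2$ solves (3) and (4). The corresponding $u$ is singular on the axis.

## VII. Appendix II

We show that, when the tilt vanishes, the scalars
$$
Z=(\rho,\rho',\tau,\tau',W,\Psi_2,\phi_1),\qquad W=\text{þ}'\rho,
$$
obey a closed first order system up to terms containing $U$. The symbol $\simeq$ denotes equality modulo finite sums of smooth multiples of $U$, $\bar U$ and their derivatives up to a fixed order. Every relation below is accompanied by its primed and conjugate versions.

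The Maxwell, Bianchi and Ricci equations [14] give
$$
\begin{gathered}
\text{þ}\phi_1=2\rho\phi_1,\qquad \eth\phi_1=2\tau\phi_1,\qquad \text{þ}\Psi_2\simeq\rho P_+,\qquad \eth\Psi_2\simeq\tau P_-,\\
\text{þ}\rho\simeq\rho^2,\qquad \eth\tau\simeq\tau^2,\qquad \eth\rho\simeq(\rho-\bar\rho)\tau,\qquad \text{þ}\tau\simeq(\tau-\bar\tau')\rho,\\
\eth'\tau\simeq W-\rho\bar\rho'+\tau\bar\tau+\Psi_2 .
\end{gathered}
$$
The commutators $[\text{þ},\text{þ}']$ and $[\text{þ},\eth']$ applied to $\phi_1$ give
$$
\text{þ}\rho'\simeq W+\tau\bar\tau-\tau'\bar\tau',\qquad \text{þ}\tau'\simeq\eth'\rho .
$$
The second commutator applied to $\Psi_2$ then gives
$$
4\Phi_{11}\big(\eth'\rho-2\rho\tau'+\bar\rho\tau'+\rho\bar\tau\big)\simeq0 .
$$
Since $\Phi_{11}\ne0$, all first derivatives of $\rho,\rho',\tau,\tau',\Psi_2,\phi_1$ are polynomials in $Z$ and $\bar Z$, modulo $U$.

The same is true of $W$. We obtain $\text{þ}W$, $\eth W$ and $\eth'W$ by commuting each operator past $\text{þ}'$ in $\text{þ}'\rho$. We obtain $\text{þ}'W$ by expressing $W$ through $\text{þ}\rho'$ and using $\text{þ}'\text{þ}\rho'=\text{þ}\,\text{þ}'\rho'-[\text{þ},\text{þ}']\rho'$. The coefficients of the GHP commutators are themselves polynomials in $Z$ and $\bar Z$, modulo $U$.

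## VIII. Appendix III

We prove (10) by Cartan's method of comparing coframes along rays.

Let $\mathcal P$ be the six-dimensional bundle of adapted tetrads of $(g,F)$. The four tetrad one-forms and the two components of the GHP connection form a coframe $\vartheta^i$ on $\mathcal P$. Weighted scalars are functions on $\mathcal P$. By Appendix II,
$$
d\vartheta^i=-\tfrac12C^i_{jk}\,\vartheta^j\wedge\vartheta^k,\qquad dZ=Z_i\vartheta^i,\qquad C^i_{jk}\simeq c^i_{jk}(Z),\qquad Z_i\simeq z_i(Z),\tag{19}
$$
where $c^i_{jk}$ and $z_i$ are universal polynomials in $Z$ and $\bar Z$. On the Kerr–Newman bundle $\mathcal P_0$ the same equations hold with equality. The two bundles coincide over $\mathcal B$, and so do their coframes and the values of $Z$.

Join each point of $\mathcal U_\delta$ to $\mathcal B$ by a coordinate ray. In case (a) the ray is a straight segment in the $(t,r)$ plane at fixed angles. In case (b) it is an orbit of $\partial_t$. These rays stay in $\mathcal U_\delta$. Let $\Gamma_0(\lambda,p)$, $0\le\lambda\le1$, be their horizontal lifts to $\mathcal P_0$, where $p$ collects the initial tetrad and the displacement. Put $b^i=\vartheta_0^i(\partial_\lambda\Gamma_0)$.

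Define curves $\Gamma(\lambda,p)$ in $\mathcal P$, with the same initial points, by
$$
\vartheta^i(\partial_\lambda\Gamma)=b^i .
$$
The map $\Gamma_0(1,p)\mapsto\Gamma(1,p)$ commutes with boosts and rotations, so it descends to a map of $\mathcal U_\delta$. The latter and its differential are the identity on $\mathcal B$. It is therefore a diffeomorphism onto its image for small $\delta$. We use it to pull $(g,F)$ back, and we take the image of the Kinnersley tetrad as the adapted tetrad.

Write $\Gamma^*\vartheta^i=b^i\,d\lambda+\eta^i$, where $\eta^i$ contains no $d\lambda$. The $d\lambda$ components of (19) are the ordinary differential equations
$$
\partial_\lambda\eta^i=d_pb^i-C^i_{jk}\,b^j\eta^k,\qquad \partial_\lambda Z=b^iZ_i .
$$
The Kerr–Newman quantities satisfy these equations with the same $b^i$ and the same initial values. The only difference is that the terms containing $U$ are absent.

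Subtract the two systems and differentiate up to $j$ times with respect to $p$. On a finite cover by local tetrads, all the coefficients are bounded independently of $\delta$. Grönwall's inequality then gives
$$
\|\vartheta-\vartheta_0\|_j+\|Z-Z_0\|_j\le C\|U\|_{j+j_0},
$$
where $j_0$ is the number of derivatives of $U$ that occur in Appendix II. This is (10).
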